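\documentclass[a4paper]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[round,authoryear]{natbib}

\renewcommand{\d}{\mathrm{d}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cZ}{\mathcal{Z}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the stochastic Thiele equation under non-monotone information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
When an insurer discards information, state-wise prospective reserves obey a stochastic Thiele equation with an additional backward-looking term. The equation is due to Christiansen and Furrer, who obtained it from an infinitesimal martingale representation theorem. We prove it directly and in full generality, by writing the reserve during a single sojourn as an expected liability divided by an occupation probability and applying the product rule. No martingale or compensator theory, ordinary or infinitesimal, is used. Stochastic retirement serves as an illustration.
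\end{abstract}

\section{Introduction}

An insurer who deletes health records, or who pools all retirees in one mortality table, values liabilities on the basis of information that may shrink over time. \citet{CF21} showed that state-wise prospective reserves then still satisfy a stochastic Thiele equation, provided that the usual sum at risk is accompanied by a backward one. Our contribution is a short, self-contained proof of this result (their Theorems~7.1 and~7.2). It covers their whole setting, including countable state spaces, path-dependent payments, and point masses in payments, interest and jump times.

The original proof takes three ingredients from \citet{C21}:
\begin{itemize}
\item the existence and path regularity of optional projections on non-monotone information;
\item the identification of infinitesimal forward and backward compensators;
\item the infinitesimal martingale representation theorem.
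\end{itemize}
These yield an expansion of the total reserve. It is compared with a second expansion in terms of state-wise reserves, and a long calculation shows that the extra jump terms cancel. We need neither the three ingredients nor the cancellation. We stay within one sojourn, where, given the retained information, the theorem is an identity between deterministic functions of finite variation. The only tools are regular conditional distributions, Fubini's theorem and the product rule.

For Markov chains, Thiele equations are found in \citet{Hoem69} and \citet{Norberg91}. The stochastic equation under full information originates with \citet{Norberg92,Norberg96}, and \citet{CF24} give a path-wise version of it for finite state spaces. \citet{CW26} study reserves that condition on the current state only, and refer to \citet{CF21} for the non-monotone Thiele equation. We know of no proof of the general equation other than the original one.

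Several of our ideas are borrowed. Reading a reserve as a fund per head is classical. The representation of the reserve as a quotient of expectations with a time-independent condition comes from \citet{C21} and \citet{CF21}. As we recall it, integration by parts for such quotients is also a step in the proof of the representation theorem in \citet{C21}. Lemma~\ref{lem:lower} is a variant, with a short proof, of the bound (4.6) in \citet{C21}, and identity~\eqref{eq:gap} appears in equivalent form near the end of the original proof. What we add is the direct route: centering the balance equation of one sojourn at the reserve for staying produces both sums at risk at once, and leaves a single term to be accounted for.

Section~\ref{sec:sketch} explains the idea in a smooth model. Section~\ref{sec:model} fixes the setup, and Section~\ref{sec:reserves} defines the terms of the equation. The equation is stated and proved in Section~\ref{sec:thiele} and applied to stochastic retirement in Section~\ref{sec:retirement}.

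\section{Short sketch of the argument}\label{sec:sketch}

This section is informal and is not used later. Think of the insured who occupy a given state and about whom the same information is retained. Let $p(t)$ be the size of this group and $m(t)$ its expected liability, so that the reserve is $V=m/p$. Members arrive at rate $f_{\mathrm{in}}$, with average liability $V_{\mathrm{in}}$. They leave at rate $f_{\mathrm{out}}$, with average payment $b$ and average remaining liability $V_{\mathrm{out}}$. With interest rate $\phi$ and sojourn payment rate $a$,
\begin{align*}
p'=f_{\mathrm{in}}-f_{\mathrm{out}},\qquad
m'=\phi m-ap-(b+V_{\mathrm{out}})f_{\mathrm{out}}+V_{\mathrm{in}}f_{\mathrm{in}}.
\end{align*}
Since $pV'=m'-Vp'$, we get
\begin{align*}
V'=\phi V-a-(b+V_{\mathrm{out}}-V)\frac{f_{\mathrm{out}}}{p}+(V_{\mathrm{in}}-V)\frac{f_{\mathrm{in}}}{p}.
\end{align*}
This is the generalized Thiele equation, and its backward term is the effect of new arrivals on the group average. To turn the calculation into a proof, we must justify dividing by $p$ and allow for point masses. Lemma~\ref{lem:lower} does the former, and identity~\eqref{eq:gap} the latter.

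\section{Modeling of information and payments}\label{sec:model}

The model, and most of the notation, is that of \citet{CF21}.

\subsubsection*{States and information}

Let $Z$ be a right-continuous jump process on a countable set $S$, with finitely many jumps on bounded intervals. Put $I_j(t):=\one_{\{Z_t=j\}}$, and let $N_{jk}(t)$ count the jumps from $j$ to $k\neq j$ in $(0,t]$. The left-continuous process $J^j_t:=\sum_{k\neq j}N_{jk}(t-)$, $J_0^j:=0$, counts earlier exits from $j$. Set $\cZ_t:=(Z_t,J^{Z_t}_t)$, with values in $\cS:=S\times\mathbb{N}_0$.

Thus $x=(j,n)\in\cS$ labels the $(n+1)$-st sojourn in $j$. It occupies an interval $[T_x,S_x)$ with $T_x<S_x\leq\infty$; if it never takes place, then $T_x=S_x=\infty$. We have
\begin{align*}
\cI_x(t):=\one_{\{\cZ_t=x\}}=\one_{\{T_x\leq t<S_x\}},\qquad
\cI_x(t-)=\one_{\{T_x<t\leq S_x\}}.
\end{align*}
For $x\neq y$, let $C_{xy}:=\{S_x=T_y<\infty\}$ be the event that $y$ directly follows $x$. Every exit has one destination and every entry after time zero has one origin, so we have disjoint unions
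\begin{align}\label{eq:partition}
\{S_x<\infty\}=\bigcup_{y:y\neq x}C_{xy},\qquad
\{0<T_x<\infty\}=\bigcup_{y:y\neq x}C_{yx}.
\end{align}

The information retained during sojourn $x$ is a measurable function $\zeta_x$ of the path of $Z$, with values in a Polish space $E'$. The information $\mathcal{G}_t$ at time $t$ is the completion of $\sigma(\cZ_t,\zeta_{\cZ_t})$.

\subsubsection*{Payments and interest}

Benefits less premiums are given by
\begin{align*}
B(\d t)=\sum_{j}I_j(t-)\,b_j(t)\,\beta(\d t)+\sum_{j\neq k}b_{jk}(t)\,N_{jk}(\d t).
\end{align*}
Each $b_j$ and each $b_{jk}$ is bounded and predictable for the completed natural filtration of $Z$, and $b_{jj}:=0$. The measure $\beta$ is deterministic and locally finite, for instance Lebesgue measure plus locally finitely many Dirac measures. The bank account $\kappa>0$ is deterministic, c\`adl\`ag, bounded away from zero and of finite variation on compacts. We assume that the liability
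\begin{align*}
Y(t):=\int_{(t,\infty)}\frac{\kappa(t)}{\kappa(u)}\,B(\d u)
\end{align*}
is well defined and satisfies
\begin{align}\label{eq:integrable}
\E\Big[\sup_{t\leq h}|Y(t)|\Big]<\infty,\qquad h\geq 0.
\end{align}

For c\`adl\`ag functions of finite variation on a compact interval, the product rule reads
\begin{align}\label{eq:product}
(fg)(\d t)=f(t-)\,g(\d t)+g(t)\,f(\d t).
\end{align}
With $f=Y/\kappa$ and $g=\kappa$ it gives
\begin{align}\label{eq:dY}
Y(\d t)=Y(t-)\,\Phi(\d t)-B(\d t),\qquad \Phi(\d t):=\frac{\kappa(\d t)}{\kappa(t-)}.
\end{align}

\begin{remark}
\citet{CF21} assume that the number of jumps on compacts is integrable, that the integrable process $Y$ has finite expected variation on compacts, and that $\zeta_x$ depends only on the history up to $T_x$. After removal of a null set, these conditions imply ours.\hfill$\triangledown$
\end{remark}

Up to indistinguishability, all processes above are jointly measurable functions of time and the path of $Z$. We may therefore take $\Omega$ to be the space of paths, which is standard Borel. For each $x$ we fix a regular conditional distribution $P_x:=P(\,\cdot\mid\zeta_x)$, with expectation $\E_x$. By~\eqref{eq:integrable}, almost surely $\E_x[\sup_{t\leq h}|Y(t)|]<\infty$ for all $x$ and $h$.

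\section{State-wise reserves and transition rates}\label{sec:reserves}

Throughout, \emph{a quotient with denominator zero is zero}. Factorized conditional expectations are arbitrary Borel versions, with values in $[0,1]$ in the case of probabilities. Put
\begin{align*}
p_x(t):=\E_x[\cI_x(t)],\qquad
q_x(t):=\E_x[\cI_x(t-)\cI_x(t)],\qquad
m_x(t):=\E_x[\cI_x(t)Y(t)].
\end{align*}
The function $p_x$ is c\`adl\`ag and of finite variation, with $p_x(t-)=\E_x[\cI_x(t-)]$.

\subsubsection*{Quantities indexed by sojourns}

\begin{definition}\label{def:x}
Let $x=(j,n)$ and $y=(k,l)\neq x$. The reserve, the reserve for staying and the averaged sojourn payment are
\begin{align*}
\cV_x(t):=\frac{m_x(t)}{p_x(t)},\qquad
\cV_{xx}(t):=\frac{\E_x[\cI_x(t-)\cI_x(t)Y(t)]}{q_x(t)},\qquad
a_x(t):=\frac{\E_x[\cI_x(t-)b_j(t)]}{p_x(t-)}.
\end{align*}
For $t\in(0,\infty)$ and $e\in E'$, the averaged transition payment and the forward and backward reserves are
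\begin{align*}
a_{xy}(t,e)&:=\frac{\E[\one_{C_{xy}}b_{jk}(T_y)\mid\zeta_x,T_y=t,\zeta_y=e]}{P(C_{xy}\mid\zeta_x,T_y=t,\zeta_y=e)},\\
\cV_{xy}(t,e)&:=\frac{\E[\one_{C_{xy}}Y(T_y)\mid\zeta_x,T_y=t,\zeta_y=e]}{P(C_{xy}\mid\zeta_x,T_y=t,\zeta_y=e)},\\
\overline{\cV}_{yx}(t,e)&:=\frac{\E[\one_{C_{yx}}Y(S_y)\mid\zeta_x,S_y=t,\zeta_y=e]}{P(C_{yx}\mid\zeta_x,S_y=t,\zeta_y=e)}.
\end{align*}
The forward and backward transition rates are the measures on $(0,\infty)\times E'$ given by
\begin{align*}
\gamma_{xy}(\d t\times\d e)&:=\frac{P(C_{xy}\mid\zeta_x,T_y=t,\zeta_y=e)}{p_x(t-)}\,P_x(T_y\in\d t,\zeta_y\in\d e),\\
\overline{\gamma}_{yx}(\d t\times\d e)&:=\frac{P(C_{yx}\mid\zeta_x,S_y=t,\zeta_y=e)}{p_x(t)}\,P_x(S_y\in\d t,\zeta_y\in\d e).
\end{align*}
The forward and backward sums at risk are
\begin{align*}
\cR_{xy}(t,e):=a_{xy}(t,e)+\cV_{xy}(t,e)-\cV_{xx}(t),\qquad
\overline{\cR}_{yx}(t,e):=\overline{\cV}_{yx}(t,e)-\cV_{xx}(t).\tag*{$\triangle$}
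\end{align*}
\end{definition}

These are the definitions of \citet[Sections~5--7]{CF21}, who write $\cI_x(T_y-)$ for $\one_{C_{xy}}$ and $\cI_x(S_y)$ for $\one_{C_{yx}}$. The conditional expectations exist by~\eqref{eq:integrable}, applied on $\{T_y\leq h\}$ or $\{S_y\leq h\}$.

The name `reserve' is justified as follows. On $\{\cZ_t=x\}$, the events of $\mathcal{G}_t$ are, up to null sets, those of the form $\{\zeta_x\in A\}$, and
\begin{align*}
\E[\one_A(\zeta_x)\cI_x(t)\cV_x(t)]=\E[\one_A(\zeta_x)m_x(t)]=\E[\one_A(\zeta_x)\cI_x(t)Y(t)].
\end{align*}
Hence $\cV_x(t)=\E[Y(t)\mid\mathcal{G}_t]$ almost surely on $\{\cZ_t=x\}$.

The first lemma only unwinds Definition~\ref{def:x}. The second keeps the denominators away from zero.

\begin{lemma}\label{lem:tower}
Almost surely, for all $x=(j,n)$ and $y=(k,l)\neq x$, and on bounded time intervals,
\begin{align*}
p_x(t-)\,f(t,e)\,\gamma_{xy}(\d t\times\d e)&=\E_x\big[\one_{C_{xy}}X\,\one_{\{S_x\in\d t,\,\zeta_y\in\d e\}}\big]
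&&\text{on }\{t>0:p_x(t-)>0\},\\
p_x(t)\,\overline f(t,e)\,\overline{\gamma}_{yx}(\d t\times\d e)&=\E_x\big[\one_{C_{yx}}\overline X\,\one_{\{T_x\in\d t,\,\zeta_y\in\d e\}}\big]
&&\text{on }\{t>0:p_x(t)>0\}.
\end{align*}
Here $(f,X)$ is any of $(1,1)$, $(a_{xy},b_{jk}(S_x))$, $(\cV_{xy},Y(S_x))$, and $(\overline f,\overline X)$ is $(1,1)$ or $(\overline{\cV}_{yx},Y(T_x))$.
\end{lemma}
\begin{proof}
The numerators in Definition~\ref{def:x} vanish almost everywhere on the zero sets of their denominators. The first left-hand side is therefore
\begin{align*}
\E[\one_{C_{xy}}X\mid\zeta_x,T_y=t,\zeta_y=e]\,P_x(T_y\in\d t,\zeta_y\in\d e).
\end{align*}
By the tower property, and since $T_y=S_x$ on $C_{xy}$, this measure agrees almost surely with the right-hand side on any fixed Borel subset of $(0,h]\times E'$. A countable generating $\pi$-system gives one null set for all such subsets. The second identity follows in the same way, using $S_y=T_x$ on $C_{yx}$.
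\end{proof}

\begin{lemma}\label{lem:lower}
Almost surely on $\{T_x<\infty\}$, we have $\inf_{T_x<t<S_x}q_x(t)>0$.
\end{lemma}
\begin{proof}
Fix a rational $w>0$ and put $A:=\{T_x<w<S_x\}$. Countably many such events cover $\{T_x<\infty\}$. For $u\in[0,\infty]$ let
\begin{align*}
F(u):=P_x(A\cap\{T_x\leq u\}),\qquad H(u):=P_x(A\cap\{S_x\geq u\}).
\end{align*}
For a fixed value of $\zeta_x$, the zero set of $F$ is a countable union of intervals $[0,u]$ with $F(u)=0$. So $A\cap\{F(T_x)=0\}$ has conditional probability zero. Integrating over $\zeta_x$ shows that $F(T_x)>0$ almost surely on $A$. Symmetrically, $H(S_x)>0$ almost surely on $A$. Finally, $q_x(t)=P_x(T_x<t<S_x)$ is at least $F(u)$ if $u<t\leq w$, and at least $H(u)$ if $w\leq t<u$. Thus on $A$ the infimum is at least $\min\{F(T_x),H(S_x)\}$.
\end{proof}

\subsubsection*{Quantities indexed by states}

The state-wise quantities are obtained by inserting the current sojourn number.

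\begin{definition}\label{def:j}
Let $j\neq k$ and $g=(l,e)\in E:=\mathbb{N}_0\times E'$. With $x=(j,J^j_t)$ and $y=(k,l)$, set
\begin{gather*}
V_j(t):=\cV_x(t),\qquad V_{jj}(t):=\cV_{xx}(t),\qquad a_j(t):=a_x(t),\\
a_{jk}(t,g):=a_{xy}(t,e),\qquad V_{jk}(t,g):=\cV_{xy}(t,e),\qquad \overline V_{kj}(t,g):=\overline{\cV}_{yx}(t,e),\\
\lambda_{jk}(\d t\times\{l\}\times\d e):=\gamma_{xy}(\d t\times\d e),\qquad
\overline\lambda_{kj}(\d t\times\{l\}\times\d e):=\overline\gamma_{yx}(\d t\times\d e),\\
R_{jk}(t,g):=a_{jk}(t,g)+V_{jk}(t,g)-V_{jj}(t),\qquad
\overline R_{kj}(t,g):=\overline V_{kj}(t,g)-V_{jj}(t).\tag*{$\triangle$}
\end{gather*}
\end{definition}

\section{Stochastic Thiele equation}\label{sec:thiele}

On a sojourn interval $(T_x,S_x]$ with $x=(j,n)$, the differentials $\cV_x(\d t)$ and $V_j(\d t)$ denote the Stieltjes measures of the paths restricted to $[T_x,S_x]$. Their existence is part of the assertion. Intervals are understood to be intersected with $[0,\infty)$.

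\begin{theorem}\label{thm:x}
Almost surely, each $\cV_x$ is c\`adl\`ag and of finite variation on compact subintervals of $[T_x,S_x]$, and
\begin{align*}
0=\sum_{x\in\cS}\cI_x(t-)\bigg(\cV_x(\d t)-\cV_x(t-)\frac{\kappa(\d t)}{\kappa(t-)}+a_x(t)\,\beta(\d t)
&+\sum_{y:y\neq x}\int_{E'}\cR_{xy}(t,e)\,\gamma_{xy}(\d t\times\d e)\\
&-\sum_{y:y\neq x}\int_{E'}\overline{\cR}_{yx}(t,e)\,\overline\gamma_{yx}(\d t\times\d e)\bigg),
\end{align*}
with all sums and integrals absolutely convergent on bounded time intervals.
\end{theorem}

\begin{theorem}[Generalized stochastic Thiele equation]\label{thm:j}
Almost surely,
\begin{align*}
0=\sum_{j\in S}I_j(t-)\bigg(V_j(\d t)-V_j(t-)\frac{\kappa(\d t)}{\kappa(t-)}+a_j(t)\,\beta(\d t)
&+\sum_{k:k\neq j}\int_{E}R_{jk}(t,g)\,\lambda_{jk}(\d t\times\d g)\\
&-\sum_{k:k\neq j}\int_{E}\overline R_{kj}(t,g)\,\overline\lambda_{kj}(\d t\times\d g)\bigg).
\end{align*}
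\end{theorem}

\begin{corollary}[Retained entry time]\label{cor:entry}
If $T_x$ is a measurable function of $\zeta_x$, then almost surely on $(T_x,S_x]$ the backward term vanishes and $\cV_{xx}=\cV_x$.
\end{corollary}

In the language of Section~\ref{sec:sketch}, a group whose members share their entry time receives no later arrivals. This is the situation under full information, but the corollary permits everything else about the past to be discarded.

\begin{proof}[Proof of Theorem~\ref{thm:x}]
Fix $x=(j,n)$ and an outcome $\omega$ outside the null sets above with $T_x(\omega)<\infty$. Let $r:=T_x(\omega)$, and take any finite $s\in(r,S_x(\omega)]$. Only finitely many sojourns meet a bounded interval, so it suffices to prove the assertions on $[r,s]$.

From now on, $\E_x$ integrates with respect to the fixed probability measure $P_x(\omega,\cdot)$. Thus $r$ and $s$ are numbers, and
\begin{align*}
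p:=p_x,\qquad q:=q_x,\qquad m:=m_x,\qquad V:=\cV_x,\qquad U:=\cV_{xx}
\end{align*}
are deterministic Borel functions. Under $\E_x$ we abbreviate the random quantities as $I:=\cI_x$, $\tau:=T_x$, $\sigma:=S_x$, and we write $\hat b:=b_{jZ_\sigma}(\sigma)$ for the exit payment on $\{\sigma<\infty\}$. Let $\varepsilon_u$ denote the Dirac measure at $u$.

\emph{Step 1: Bounds.} By Lemma~\ref{lem:lower}, $q\geq c>0$ on $(r,s)$. Both $p(t)$ and $p(t-)$ are at least $q(t)$, so one-sided continuity gives
\begin{align}\label{eq:bounds}
p(t)\geq c\quad\text{on }[r,s),\qquad p(t-)\geq c\quad\text{on }(r,s].
\end{align}
The function $U$ is bounded on $(r,s]$, because $|U|\leq\E_x[\sup_{t\leq s}|Y(t)|]/c$ on $(r,s)$ and $U(s)$ is finite. Also $\hat b\,\one_{\{\sigma\leq s\}}$ is $P_x$-integrable, because the jump of~\eqref{eq:dY} at $\sigma$ gives
\begin{align*}
\hat b=Y(\sigma-)\frac{\kappa(\sigma)}{\kappa(\sigma-)}-Y(\sigma)-b_j(\sigma)\,\beta(\{\sigma\}).
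\end{align*}

\emph{Step 2: The sums at risk.} On $(r,s]$ put
\begin{align*}
\rho(\d t)&:=a_x(t)\,\beta(\d t)+\sum_{y:y\neq x}\int_{E'}\cR_{xy}(t,e)\,\gamma_{xy}(\d t\times\d e),\\
\overline\rho(\d t)&:=\sum_{y:y\neq x}\int_{E'}\overline{\cR}_{yx}(t,e)\,\overline\gamma_{yx}(\d t\times\d e).
\end{align*}
Summing Lemma~\ref{lem:tower} over $y$ with the help of~\eqref{eq:partition}, we find
\begin{align}
p(t-)\,\rho(\d t)&=\E_x[I(t-)b_j(t)]\,\beta(\d t)+\E_x\big[(\hat b+Y(t)-U(t))\,\varepsilon_\sigma(\d t)\big],\label{eq:out}\\
p(t)\,\overline\rho(\d t)&=\E_x\big[(Y(t)-U(t))\,\varepsilon_\tau(\d t)\big].\label{eq:in}
\end{align}
The only point not covered by the lemma is $t=s$ in~\eqref{eq:in} when $p(s)=0$. In that case neither side has mass at $s$, since the $\overline\gamma_{yx}$ have none and $P_x(\tau=s)\leq p(s)$. Taking total variations in Lemma~\ref{lem:tower} and using Step~1 shows that the sums and integrals defining $\rho$ and $\overline\rho$ converge absolutely.

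Next, $I(t)=I(t-)I(t)+\one_{\{\tau=t\}}$, and $\E_x[I(t-)I(t)(Y(t)-U(t))]=0$ by the definition of $U$. Hence, by~\eqref{eq:in},
\begin{align*}
p(t)\big(V(t)-U(t)\big)=\E_x\big[\one_{\{\tau=t\}}(Y(t)-U(t))\big]=p(t)\,\overline\rho(\{t\}).
\end{align*}
If $p(t)=0$, then $V(t)$, $U(t)$ and $\overline\rho(\{t\})$ all vanish. So in every case
\begin{align}\label{eq:gap}
V(t)-U(t)=\overline\rho(\{t\}),\qquad t\in(r,s].
\end{align}

\emph{Step 3: The balance equation.} On $(0,\infty)$ we have $I(\d t)=\varepsilon_\tau(\d t)-\varepsilon_\sigma(\d t)$. By~\eqref{eq:product} and~\eqref{eq:dY},
\begin{align*}
(IY)(\d t)=I(t-)Y(t-)\,\Phi(\d t)-I(t-)b_j(t)\,\beta(\d t)-(\hat b+Y(t))\,\varepsilon_\sigma(\d t)+Y(t)\,\varepsilon_\tau(\d t).
\end{align*}
Each term has $P_x$-integrable total variation on $(0,s]$. Thus $m$ is c\`adl\`ag and of finite variation on $[0,s]$, with $m(t-)=\E_x[I(t-)Y(t-)]$. Subtract $U(t)\,I(\d t)$ from both sides and take expectations. By Fubini's theorem, \eqref{eq:out} and~\eqref{eq:in}, on $(r,s]$ we get
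\begin{align}\label{eq:balance}
m(\d t)-U(t)\,p(\d t)=m(t-)\,\Phi(\d t)-p(t-)\,\rho(\d t)+p(t)\,\overline\rho(\d t).
\end{align}

\emph{Step 4: The quotient.} By~\eqref{eq:bounds}, $V=m/p$ is c\`adl\`ag and of finite total variation on $[r,s)$, and its value at $s$ adds at most one jump. Moreover, $m=pV$ on all of $[r,s]$. With $\Delta p(t):=p(t)-p(t-)$, identity~\eqref{eq:gap} yields
\begin{align*}
\big(V(t)-U(t)\big)\,p(\d t)=\Delta p(t)\,\overline\rho(\d t),
\end{align*}
since both sides equal $\sum_u\Delta p(u)\,\overline\rho(\{u\})\,\varepsilon_u(\d t)$. The product rule and~\eqref{eq:balance} now give
\begin{align*}
p(t-)\,V(\d t)&=m(\d t)-V(t)\,p(\d t)\\
&=m(\d t)-U(t)\,p(\d t)-\Delta p(t)\,\overline\rho(\d t)\\
&=p(t-)\big(V(t-)\,\Phi(\d t)-\rho(\d t)+\overline\rho(\d t)\big).
\end{align*}
Divide by $p(t-)\geq c$ to obtain the asserted equation on $(r,s]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:j}]
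The set $\{t>0:Z_{t-}=j\}$ is the disjoint union of the intervals $(T_x,S_x]$, $x=(j,n)$, and $J^j=n$ on $[T_x,S_x]$. Also $\gamma_{xy}=\overline\gamma_{yx}=0$ for $y=(j,l)$, since then $C_{xy}=C_{yx}=\emptyset$. By Definition~\ref{def:j}, on $(T_x,S_x]$ the equation is therefore, term by term, that of Theorem~\ref{thm:x}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:entry}]
For almost every $\omega$ in the proof of Theorem~\ref{thm:x}, we now have $P_x(\tau=r)=1$. The right-hand side of~\eqref{eq:in} then vanishes on $(r,s]$. As $\overline\rho$ has no mass where $p=0$, we get $\overline\rho=0$, and~\eqref{eq:gap} gives $U=V$.
\end{proof}

\section{Stochastic retirement: The backward term}\label{sec:retirement}

Consider the pension model of \citet[Section~4]{CF21}. The state $\mathrm{p}$ of being retired is entered at most once, at time $\eta$, and is left only at the time of death $\delta$. Let $x=(\mathrm{p},0)$.

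If the insurer retains $\zeta_x=\eta$ but discards all health records, Corollary~\ref{cor:entry} shows that the equation for retirees has no backward term. If the retirement date is discarded too, so that $\zeta_x$ is constant, then~\eqref{eq:in} reads
\begin{align*}
\overline\rho(\d t)=\Big(\E[Y(t)\mid\eta=t]-\E[Y(t)\mid\eta<t<\delta]\Big)\frac{P(\eta\in\d t)}{P(\eta\leq t<\delta)}.
\end{align*}
This recovers the formula in Section~8 of their paper. The pooled reserve moves towards the average liability of new retirees, at the rate at which they join the pool.

\end{document}
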